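# Functoriality of Baum–Bott residues by flowing along the leaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corrêa and Suwa proved that Baum–Bott residues commute with holomorphic pull-back when the tangent and normal sheaves satisfy a compatibility condition. Their proof rests on Lichtenbaum's rigidity theorem for Tor. We give a short proof of the full theorem that uses neither Tor nor any rigidity theorem. The compatibility condition forces the map to be transverse to the foliation, even at singular points. Flowing along the leaves then turns the map into a submersion, and submersions preserve resolutions.

## 1. The theorem and what is new

Let $\mathcal F$ be a singular holomorphic foliation of dimension $k$ and codimension $q=n-k$ on a complex $n$-manifold $X$. Let $V$ be a complex manifold of dimension $n'>q$, and let $f:V\to X$ be holomorphic and generically transverse to $\mathcal F$. Put $\mathcal G=f^*\mathcal F$. Let $S$ be a connected component of $\operatorname{Sing}\mathcal F$, and put $Z=f^{-1}(S)$. Nothing is assumed compact. The definitions are recalled in §2.

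**Theorem** (Corrêa–Suwa [CS, Theorem 1.1]). *Assume the following.*

- (i) *On an open set $U\supset S$ with $U\cap\operatorname{Sing}\mathcal F=S$, the sheaf $T\mathcal F$ has a finite resolution by real analytic vector bundles.*
- (ii) *In some neighbourhood of $Z$, the foliation $\mathcal G$ is regular outside $Z$.*
- (iii) *Near $Z$, the canonical sequence on the regular locus extends to an exact sequence*
$$0\longrightarrow f^*T\mathcal F\longrightarrow f^*TX\xrightarrow{\ \psi\ }N\mathcal G\longrightarrow0 .$$

*Then, for every symmetric homogeneous polynomial $\phi$ of degree $d>q$, both residues below are defined, and*
$$\operatorname{Res}_\phi(\mathcal G,Z)=\bigl(V\cdot_f\operatorname{Res}_\phi(\mathcal F,S)\bigr)_Z\quad\text{in }H^{\rm BM}_{2n'-2d}(Z;\mathbb C).\tag{1}$$

### Previous results

Baum and Bott [BB, Theorem 3] treated degree $q+1$ and a disc transverse to a component of dimension $k-1$, under a genericity assumption. Vishik [V] obtained that formula for locally free $T\mathcal F$. Corrêa and Lourenço [CL] removed the genericity assumption in the compact setting.

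The only proof of the general theorem that I know is the one in [CS]. Its main task is to show that a resolution of $N\mathcal F$ stays exact after pull-back. It derives the vanishing of $\operatorname{Tor}_1$ from (iii), factors $f$ through its graph, and makes a flat base change. It then applies Lichtenbaum's theorem [L]: for finite modules over a regular local ring, $\operatorname{Tor}_i=0$ implies $\operatorname{Tor}_j=0$ for all $j\ge i$.

Since a graph is a local complete intersection, one could cite the rigidity of Koszul homology [AB, Proposition 2.8] in place of [L]. That exchanges one rigidity theorem for another and leaves the rest of the argument in place.

### What is new

The proof below removes this whole chain. It uses (iii) only to obtain the pointwise condition

- (T) $\quad df(T_yV)+\mathbf T_{f(y)}\mathcal F=T_{f(y)}X\quad$ for every $y\in Z$,

where $\mathbf T_x\mathcal F\subset T_xX$ is the space of values at $x$ of local sections of $T\mathcal F$. Exactness then follows from one construction with flows. Its only other inputs are the three textbook facts in §2.3. The final step, naturality of Chern–Weil forms, is formal and is the same as in [CS].

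The proof also shows that **(ii) is redundant** and that **(iii) is equivalent to (T)**. So the sheaf-theoretic hypothesis can be checked by linear algebra at each point, without computing $N\mathcal G$.

Condition (T) is the standard notion of transversality to a singular foliation. The flow construction is adapted from the bi-submersions of Androulidakis and Skandalis [AS, §§1–2]. Group actions play a similar role in the homological Kleiman–Bertini theorem of Miller and Speyer [MS].

## 2. Definitions and standard facts

The definitions are those of [CS, §§2–3]. We write $\mathcal O$ for holomorphic functions and $\mathcal A$ for complex-valued real analytic functions. Unmarked tensor products are over $\mathcal O$.

### 2.1. Foliations

A foliation is a coherent involutive subsheaf $T\mathcal F\subset TX$ whose quotient $\pi_{\mathcal F}:TX\to N\mathcal F$ is torsion-free. It is *regular* where $N\mathcal F$ is locally free. Near a regular point it is *defined by* a submersion $h$ to $\mathbb C^q$, meaning that $T\mathcal F=\ker dh$.

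Say that $f$ is *transverse at $y$* if the equality in (T) holds at $y$. This is an open condition. Let $V^0$ be the set of points $y$ at which $f$ is transverse and $f(y)$ is regular. Generic transversality means that $V^0$ is dense in $V$.

On $V^0$, the foliation $\mathcal G$ is defined by the submersions $h\circ f$. There we have a canonical isomorphism $\chi:N\mathcal G\to f^*N\mathcal F$, characterized by
$$\chi\circ\pi_{\mathcal G}=f^*\pi_{\mathcal F}\circ df.\tag{2}$$
The canonical sequence in (iii) consists of the natural map $f^*T\mathcal F\to f^*TX$ followed by $\chi^{-1}\circ f^*\pi_{\mathcal F}$.

### 2.2. Residues

On the regular locus, a connection $\nabla$ on $N\mathcal F$ is *basic* if it has type $(1,0)$ and satisfies $\nabla_u\pi_{\mathcal F}(v)=\pi_{\mathcal F}[u,v]$ for $u$ tangent to $\mathcal F$. In a Frobenius chart, $\pi_{\mathcal F}[u,\partial/\partial h_a]=0$. So the condition can be restated as follows.

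- (B) In the frame of $N\mathcal F$ dual to $dh_1,\dots,dh_q$, the connection forms are $C^\infty$ combinations of $dh_1,\dots,dh_q$.

Let $S$ be any closed analytic subset of an open set $U$ such that $\mathcal F$ is regular on $U\setminus S$. *Residue data* for $(\mathcal F,S)$ consist of:

1. a finite locally free resolution $E_\bullet\to\mathcal A\otimes N\mathcal F$ on $U$;
2. a basic connection $\nabla$ on $U\setminus S$;
3. connections $\nabla_0^\bullet$ on the $E_j$ over $U\setminus S$ which, together with $\nabla$, commute with the maps of the augmented resolution;
4. arbitrary connections $\nabla_1^\bullet$ on the $E_j$ over $U$.

Connections as in 2–4 always exist. Let $\phi(\nabla_i^\bullet)$ be the Chern–Weil form of the virtual bundle $\sum(-1)^jE_j$. The difference form $\phi(\nabla_0^\bullet,\nabla_1^\bullet)$ is the fibre integral, over $s\in[0,1]$, of the Chern–Weil form of $(1-s)\nabla_0^\bullet+s\nabla_1^\bullet$.

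For $d>q$, Bott's vanishing theorem gives $\phi(\nabla_0^\bullet)=\phi(\nabla)=0$. Hence
$$\bigl(\phi(\nabla_1^\bullet),\ \phi(\nabla_0^\bullet,\nabla_1^\bullet)\bigr)\tag{3}$$
is a relative Čech–de Rham cocycle. Its class is denoted by $\phi_S(\mathcal F)\in H^{2d}(U,U\setminus S;\mathbb C)$. As in [CS], independence of the choices belongs to the construction of the residue (cf. [BB, §§5–7]). We shall prove an identity of cocycles, for every choice of data on $U$.

Let $A_S:H^{2d}(U,U\setminus S;\mathbb C)\to H^{\rm BM}_{2n-2d}(S;\mathbb C)$ be the Alexander isomorphism. By definition,
$$\operatorname{Res}_\phi(\mathcal F,S)=A_S\,\phi_S(\mathcal F),\qquad (V\cdot_f c)_Z=A_Z\,f^*A_S^{-1}(c).\tag{4}$$
By excision, these are unchanged when the neighbourhoods of $S$ and $Z$ are shrunk.

### 2.3. Three standard facts

**(F1) Identity theorem.** On a connected complex manifold, a morphism of coherent sheaves with torsion-free target is zero if it vanishes on a nonempty open set. Indeed, a coherent sheaf is torsion-free exactly when it embeds locally in a free sheaf.

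**(F2) Adding variables is exact.** The ring of convergent power series $\mathbb C\{z,t\}$ is flat over $\mathbb C\{z\}$. Thus pull-back by a holomorphic submersion is exact, both on $\mathcal O$-modules and on $\mathcal A$-modules. In particular, it preserves torsion-free coherent sheaves. The functor $\mathcal A\otimes-$ is also exact, because the stalks of $\mathcal A$ are $\mathbb C\{z,\bar z\}$. This flatness is used in [CS] too.

**(F3) Comparison of resolutions.** Free resolutions of isomorphic modules are homotopy equivalent [W, Theorem 2.2.6].

## 3. Proof of the theorem

### Step 1. Condition (iii) implies (T)

By (2), we have $\psi\circ df=\pi_{\mathcal G}$ on a dense open set. By (F1), this holds wherever $\psi$ is defined.

Let $w$ be a germ of $f^*TX$ at $y\in Z$. Since $\pi_{\mathcal G}$ is onto, there is a germ $u$ of $TV$ with $\pi_{\mathcal G}(u)=\psi(w)$. Then $w-df(u)$ lies in $\ker\psi$, which is the image of $f^*T\mathcal F$. Evaluating at $y$ gives
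$$w(y)\in df(T_yV)+\mathbf T_{f(y)}\mathcal F .$$
This is (T).

From now on we use only (i) and (T). Fix an open set $W$ with $Z\subset W\subset f^{-1}(U)$ on which $f$ is everywhere transverse.

### Step 2. Resolutions pull back

**Lemma.** *Suppose that $f$ is transverse at every point of an open set $W$.*

(a) *The map $\chi$ extends to an isomorphism $N\mathcal G\simeq f^*N\mathcal F$ on $W$.*

(b) *Let $y\in W$, $x=f(y)$, and $\mathcal R=\mathcal O$ or $\mathcal A$. If $E_\bullet$ is a free resolution of the stalk $(\mathcal R\otimes N\mathcal F)_x$, then $f^*E_\bullet$ is a free resolution of $(\mathcal R\otimes f^*N\mathcal F)_y$.*

*Proof.* Fix $y\in W$ and put $x=f(y)$. Choose local sections $v_1,\dots,v_r$ of $T\mathcal F$ whose values span $\mathbf T_x\mathcal F$. Let $\varphi^j_t$ be the local holomorphic flow of $v_j$.

Take a small ball $B$ around $y$ and a small polydisc $\Delta\subset\mathbb C^r$ around $0$. On $Y=B\times\Delta$ define
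$$F(z,t)=\varphi^1_{t_1}\circ\dots\circ\varphi^r_{t_r}\bigl(f(z)\bigr),\qquad p(z,t)=z .$$
The inclusion $i(z)=(z,0)$ satisfies $F\circ i=f$ and $p\circ i=\mathrm{id}$. The image of $dF$ at $(y,0)$ is $df(T_yV)+\mathbf T_x\mathcal F=T_xX$. So, after shrinking $Y$, both $F$ and $p$ are submersions.

Consider the two surjections
$$\alpha=F^*\pi_{\mathcal F}\circ dF:TY\to F^*N\mathcal F,\qquad \beta=p^*\pi_{\mathcal G}\circ dp:TY\to p^*N\mathcal G .$$
Their targets are torsion-free by (F2). We claim that their kernels are equal.

Pick $z_0\in B\cap V^0$, and let $h$ define $\mathcal F$ near $f(z_0)$. The flows preserve $h$ for small times, so
$$h\circ F=h\circ f\circ p\quad\text{near }(z_0,0).$$
Near that point, therefore, $\ker\alpha=\ker d(h\circ F)=\ker d(h\circ f\circ p)=\ker\beta$. Applying (F1) to $\alpha|_{\ker\beta}$ and $\beta|_{\ker\alpha}$ proves the claim on all of $Y$. We obtain an isomorphism
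$$\theta:p^*N\mathcal G\xrightarrow{\ \sim\ }F^*N\mathcal F,\qquad\theta\circ\beta=\alpha.\tag{5}$$
Both assertions now follow by setting $t=0$.

(a) The isomorphism $i^*\theta:N\mathcal G\to f^*N\mathcal F$ on $B$ satisfies (2), by the chain rule. Equation (2) determines it uniquely, since $\pi_{\mathcal G}$ is onto. So these local isomorphisms glue and extend $\chi$.

(b) Choose a free resolution $L_\bullet$ of $(\mathcal R\otimes N\mathcal G)_y$. By (F2) and (5), the complexes $F^*E_\bullet$ and $p^*L_\bullet$ are free resolutions of isomorphic modules over $\mathcal R_{Y,(y,0)}$. By (F3), they are homotopy equivalent. A homotopy equivalence is a collection of matrix identities, and these persist when we set $t=0$. Hence
$$f^*E_\bullet=i^*F^*E_\bullet\ \simeq\ i^*p^*L_\bullet=L_\bullet .$$
Thus $f^*E_\bullet$ is exact in positive degrees. Its homology in degree zero is $(\mathcal R\otimes f^*N\mathcal F)_y$, because pull-back is right exact. ∎

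### Step 3. The cocycle pulls back

Appending $\mathcal A\otimes TX$ to the resolution in (i) gives, by (F2), a resolution of $\mathcal A\otimes N\mathcal F$ on $U$. So residue data for $(\mathcal F,S)$ exist. Let $(E_\bullet,\nabla,\nabla_0^\bullet,\nabla_1^\bullet)$ be any such data.

Since $f(W\setminus Z)\subset U\setminus S$, we have $W\setminus Z\subset V^0$. In particular, $\mathcal G$ is regular on $W\setminus Z$, so (ii) holds automatically.

Identify $N\mathcal G$ with $f^*N\mathcal F$ on $W$ by part (a) of the Lemma. The pulled-back data are then residue data for $(\mathcal G,Z)$ on $W$:

1. The complex $f^*E_\bullet$ resolves $\mathcal A\otimes N\mathcal G$, by part (b) at each stalk.
2. By (2), the frame dual to the $dh_a$ pulls back to the frame dual to the $d(h_a\circ f)$. The connection forms of $f^*\nabla$ in this frame are combinations of the $f^*dh_a=d(h_a\circ f)$. So $f^*\nabla$ is basic, by (B).
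3. The identities saying that $\nabla_0^\bullet$ and $\nabla$ commute with the maps of the resolution are preserved by pull-back.
4. There is no condition on $f^*\nabla_1^\bullet$.

Hence $\operatorname{Res}_\phi(\mathcal G,Z)$ is defined. Curvature and integration over $[0,1]$ commute with pull-back, so
$$\bigl(\phi(f^*\nabla_1^\bullet),\ \phi(f^*\nabla_0^\bullet,f^*\nabla_1^\bullet)\bigr)=f^*\bigl(\phi(\nabla_1^\bullet),\ \phi(\nabla_0^\bullet,\nabla_1^\bullet)\bigr).$$
By (3), this gives
$$\phi_Z(\mathcal G)=f^*\phi_S(\mathcal F)\quad\text{in }H^{2d}(W,W\setminus Z;\mathbb C)=H^{2d}(V,V\setminus Z;\mathbb C).$$
Applying $A_Z$ and the definitions (4) yields (1). ∎

## 4. The meaning of the hypothesis

This section is not needed for the proof above.

**Proposition.** *For a generically transverse map $f$, conditions (iii) and (T) are equivalent. When they hold, $\operatorname{Sing}\mathcal G$ coincides with $Z$ in a neighbourhood of $Z$.*

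*Proof.* Step 1 shows that (iii) implies (T). Assume (T). The Lemma does not use (i), so it applies on a neighbourhood $W$ of $Z$.

For $y\in W$, take a free $\mathcal O$-resolution
$$\cdots\to E_2\to E_1\to TX\to N\mathcal F\to0$$
at $f(y)$, so that $T\mathcal F=\operatorname{coker}(E_2\to E_1)$ there. By right exactness, $f^*T\mathcal F=\operatorname{coker}(f^*E_2\to f^*E_1)$ at $y$. Part (b) of the Lemma then shows that
$$0\to f^*T\mathcal F\to f^*TX\to f^*N\mathcal F\to0$$
is exact at $y$. Part (a) turns this sequence into (iii).

By (a), the fibre of $N\mathcal G$ at $y$ has the same dimension as the fibre of $N\mathcal F$ at $f(y)$. A point is singular exactly when this dimension exceeds $q$. Thus $\operatorname{Sing}\mathcal G=f^{-1}(\operatorname{Sing}\mathcal F)$ on $W$, which gives the last assertion. ∎

Condition (T) cannot simply be dropped. Let $\mathcal F$ be the radial foliation on $\mathbb C^2$, with $S=\{0\}$, and let $f$ be the blow-up of the origin. Then (i) and (ii) hold. The foliation $\mathcal G$ is regular, so the left side of (1) is $0$. For $\phi=c_1^2$, the residue of $\mathcal F$ is $(1+1)^2/(1\cdot1)=4$. Since $f$ is proper of degree one, the right side of (1) is $4\in H_0(Z;\mathbb C)$.

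## References

[AB] M. Auslander and D. A. Buchsbaum, *Codimension and multiplicity*, Ann. of Math. 68 (1958), 625–657.

[AS] I. Androulidakis and G. Skandalis, *The holonomy groupoid of a singular foliation*, J. Reine Angew. Math. 626 (2009), 1–37; arXiv:math/0612370.

[BB] P. Baum and R. Bott, *Singularities of holomorphic foliations*, J. Differential Geom. 7 (1972), 279–342.

[CL] M. Corrêa and F. Lourenço, *Determination of Baum–Bott residues of higher codimensional foliations*, Asian J. Math. 23 (2019); arXiv:1612.05787.

[CS] M. Corrêa and T. Suwa, *On functoriality of Baum–Bott residues*, arXiv:2501.15133 (2025, revised 2026).

[L] S. Lichtenbaum, *On the vanishing of Tor in regular local rings*, Illinois J. Math. 10 (1966), 220–226.

[MS] E. Miller and D. E. Speyer, *A Kleiman–Bertini theorem for sheaf tensor products*, J. Algebraic Geom. 17 (2008); arXiv:math/0601202.

[V] S. M. Vishik, *Singularities of analytic foliations and characteristic classes*, Funct. Anal. Appl. 7 (1973).

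[W] C. A. Weibel, *An Introduction to Homological Algebra*, Cambridge University Press, 1994.
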